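\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\OP}{\mathbb{O}P}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cU}{{\cal U}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\large\bf Coulomb systems and hidden symmetries on projective spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that, unlike the oscillator, the Coulomb system has no superintegrable
analog on $\CP^N$, $\HP^N$ ($N\ge2$) or $\OP^2$. If $n$ is the real dimension,
every central potential on these spaces has $2n-3$ independent constants of
motion, and the oscillator has $2n-2$. We prove that a potential with a Coulomb
singularity, central or not, has at most $2n-3$, under analyticity assumptions
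which also allow Rosochatius and Calogero terms. Then we find all analytic
central potentials with hidden symmetries. They are the oscillator
$\alpha\tan^2r$ and its reciprocal $\alpha\cot^2r$, for which we construct cubic
constants of motion. The results hold for constants of any order, in classical
and in quantum mechanics, and on $\CP^N$ also in a constant magnetic field.
\end{abstract}

\section*{Introduction}

The oscillator and the Coulomb system keep their hidden symmetries on the
sphere, where their potentials are $\alpha\tan^2r$ \cite{higgs} and
$-\gamma\cot r$ \cite{schr}, with $r$ the distance from the center. Bellucci and
Nersessian extended the oscillator to $\CP^N$ \cite{cpn}. In the lectures
\cite{lect} Nersessian proposed its $\HP^N$ version and conjectured that the
Coulomb system has superintegrable analogs on $\CP^N$ and $\HP^N$ as well.

The hidden symmetries of the $\HP^N$ oscillator were later found in \cite{bkny},
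where the Coulomb system was again left open. A Rosochatius system on $\CP^N$
was constructed in \cite{ins}, and the question was posed there for
Calogero--Coulomb systems too. The closest uniqueness statement known to us is
that of \cite{cpn}, which selects the oscillator among the central potentials on
$\CP^N$ by means of two quadratic ans\"atze for the constants of motion. The
curved versions of Bertrand's theorem \cite{behr} assume full rotational
symmetry, which these spaces do not have.

Our goal is to settle the conjecture. Let $M$ be $\CP^N$, $\HP^N$ ($N\ge2$) or
$\OP^2$, of real dimension $n$, and let
\begin{equation}
\cH=\cH_0+V,\qquad \cH_0=g^{ab}p_ap_b .
\end{equation}
On $\CP^N$ we allow a constant magnetic field. A {\sl constant of motion} is a
polynomial in momenta that Poisson commutes with $\cH$. In quantum mechanics it
is a differential operator commuting with $-\Delta+V$, at the fixed value
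$\hbar=1$. Its coefficients are required to be smooth only where $V$ is regular.
We call constants {\sl independent} if their ordered monomials are linearly
independent, and denote the maximal number of independent constants by $\cN(V)$.
Functionally independent constants are independent in this sense, and all the
sets that we construct have functionally independent leading parts.

Every central potential has $\cN\ge2n-3$, owing to the Hamiltonian and the
Noether constants. The content of the conjecture is therefore that some Coulomb
potential exceeds this number, as the oscillator does. We prove the following.

\begin{theorem}
If $V$ is a potential of Coulomb type, central or not, then $\cN(V)\le2n-3$.
\end{theorem}

Here ``Coulomb type'' refers to a singularity $u/r$, where $u$ is analytic and
does not vanish at the center. The full definition is given in Section 3.

\begin{theorem}
Let $V(r)$ be nonconstant and real analytic for $0<r<\pi/2$, where $\pi/2$ is
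the diameter of $M$. Then $\cN(V)=2n-2$ if
\begin{equation}
V=\alpha\tan^2r+{\rm const}\qquad{\rm or}\qquad V=\alpha\cot^2r+{\rm const},
\label{two}
\end{equation}
and $\cN(V)=2n-3$ otherwise.
\end{theorem}

Both theorems hold classically and quantum mechanically. The second potential in
(\ref{two}) is a special case of the singular oscillator written down in
\cite{bkny}. To our knowledge, its hidden symmetry has not been noticed.

Section 1 describes the free motion in terms of Hopf maps. In Section 2 we
derive a necessary condition by averaging along closed geodesics. This method
goes back to Poincar\'e (see \cite{kozlov}), and its quantum form is due to
Weinstein \cite{weinstein}. In Section 3 we show that a Coulomb singularity
makes the average multivalued, by a mechanism of Picard--Lefschetz type. The
monodromy gives a second condition, which is independent of the first because
the curvature is not constant. Section 4 treats central potentials.

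\section{Projective spaces and Hopf maps}

We use the standard facts on rank-one symmetric spaces collected in
\cite{besse}. Put $d=2,4,8$ in the complex, quaternionic and octonionic cases,
so that $n=dN$. The sectional curvature lies in $[1,4]$, and all geodesics are
closed, of length $\pi$. We regard $M$ as the real algebraic manifold of
rank-one Hermitian projectors. In this model the geodesics are circles
$c_0+c_1\cos2t+c_2\sin2t$.

Fix a center $o$. Its cut locus $C=\{r=\pi/2\}$ has codimension $d$, and the
function $x=\sin^2r$ is analytic on all of $M$. Each nonzero $w\in T_oM$ lies in
a $d$-dimensional ``line'' $\ell(w)$. For $v\perp w$, the plane spanned by $w$
and $v$ has curvature $4$ if $v\in\ell(w)$, and $1$ if $v\perp\ell(w)$. The
lines cut the unit sphere $S^{n-1}\subset T_oM$ into the Hopf fibres $S^{d-1}$.
The metric is
\begin{equation}
dr^2+\sin^2r\;g_{\rm hor}+\sin^2r\cos^2r\;g_{\rm fib},
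\label{metric}
\end{equation}
where $g_{\rm hor}+g_{\rm fib}$ is the round metric of $S^{n-1}$.

Let $L$ be the round length of a covector $\xi\in T^*S^{n-1}$, and $Q$ the
length of its restriction to the fibre. Then
\begin{equation}
\cH_0=p_r^2+\frac{L^2}{\sin^2r}+\frac{Q^2}{\cos^2r}.
\label{H0}
\end{equation}
The Hopf map is a Riemannian submersion. It presents $S^{n-1}$ as the unit
sphere bundle of the bundle of lines, with a metric connection. In a local
orthonormal trivialization $Q$ is the length of the momentum on the factor
$S^{d-1}$, and
\begin{equation}
L^2=Q^2+\sum_i\pi_i^2,\qquad \{\pi_i,Q^2\}=0 .
\label{LQ}
\end{equation}
Here $\pi_i$ are the covariant momenta of the base in an orthonormal frame. They
commute with $Q^2$ because they differ from the canonical momenta by $so(d)$
generators. Hence, on the set $Q>0$ the functions $L,Q$ generate commuting
$2\pi$-periodic flows, that is, a torus action. For the same reason the
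nonnegative Laplacians $\hat L^2$ and $\hat Q^2$ of the sphere and of its fibres
commute.

After conjugation by the square root of the radial volume density, the operator
$\hat\cH_0=-\Delta$ becomes
\begin{equation}
-\partial_r^2+\frac{\hat L^2+(n/2-1)^2-1/4}{\sin^2r}
+\frac{\hat Q^2+(d/2-1)^2-1/4}{\cos^2r}+{\rm const}.
\label{qH0}
\end{equation}

The isotropy group of $o$ is $U(N)$, $Sp(N)Sp(1)$ or $Spin(9)$. Its generic
orbits in $T^*S^{n-1}$ have codimension two, with invariants $L$ and $Q$. So its
Noether generators $\cJ$ contain $2n-4$ independent functions. Together with
$\cH$ they give
\begin{equation}
\cN(V)\ge2n-3\qquad\mbox{for every central }V.
\label{lower}
\end{equation}

On a unit-speed geodesic, (\ref{H0}) gives
$\dot x^2=4[x(1-x)-L^2(1-x)-Q^2x]$. With a suitable origin of time we get
\begin{equation}
x(t)=a\cos^2t+b\sin^2t,\qquad ab=L^2,\quad (1-a)(1-b)=Q^2 .
\label{xt}
\end{equation}

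\subsection*{Constant magnetic field}

Free motion on $\CP^N$ in a constant magnetic field is the $U(1)$ reduction of
free motion on $S^{2N+1}$ at a momentum $s$, which is an integer in the quantum
case. Its trajectories are projections of great circles, so they are closed.
For $d=2$ we may regard $Q$ as the signed $U(1)$ generator. Then the only change
in (\ref{H0}) and (\ref{qH0}), apart from an additive constant, is
\begin{equation}
Q^2\;\to\;(Q+s)^2 .
\label{mag}
\end{equation}
In all cases, with $s=0$ for $d=4,8$, the eigenvalues of $\hat\cH_0$ are
\begin{equation}
(2k+|s|+c)^2-s^2-c^2,\qquad c=(n+d-2)/2,\quad k=0,1,\dots
\label{spec}
\end{equation}
The field does not affect the leading parts of Hamiltonians or of brackets.

\section{Constants of motion and averaging}

Let $V$ be smooth on a connected open set $U\subset M$, and let $F$ be a
constant of motion of order $m$ over $U$. Its leading part (principal symbol)
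$F_m$ commutes with $g^{ab}p_ap_b$, so it is a Killing tensor. We need two facts
about Killing tensors.
\begin{itemize}
\item A Killing tensor on a connected open subset of a simply connected
homogeneous space extends uniquely to the whole space \cite[Lemma 1]{mn}.
\item On a connected $n$-manifold, the dimension of the space of Killing tensors
of rank $m$ is at most
$\frac1n\binom{n+m}{m+1}\binom{n+m-1}{m}=O(m^{2n-2})$ \cite{thompson}.
\end{itemize}
In particular, $F_m$ lies in a finite-dimensional representation of the compact
isometry group. It is therefore a polynomial function on the algebraic manifold
$T^*M$. For such functions, functional and algebraic independence coincide.

\subsection*{The averaged potential}

The oriented geodesics form a symplectic manifold $\Gamma$ of dimension $2n-2$,
the Hamiltonian reduction of $T^*M$ by $|p|$. A Killing tensor defines a
function on $\Gamma$ by restriction to $|p|=1$. For geodesics contained in $U$
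put
\begin{equation}
W(\gamma)=\frac1\pi\int_0^\pi V(\gamma(t))\,dt .
\end{equation}

\begin{lemma}
The leading part of any classical or quantum constant of motion satisfies
$\{W,F_m\}=0$.
\end{lemma}

\noindent{\bf Proof.}
The flow of $|p|$ is canonical and preserves $F_m$. So $\{W,F_m\}$ is the
average of $\{V,F_m\}$ along the geodesic $\gamma$, and we have to show that
this average vanishes.

Classically, $\{V,F\}=-\{\cH_0,F\}$ has zero average along each closed
trajectory of $\cH_0$ in $U$. Divide by $|p|^{m-1}$ and let $|p|\to\infty$, with
fixed initial point and direction. The trajectory tends to $\gamma$, also in the
magnetic field, and the integrand tends to $\{V,F_m\}$.

In the quantum case take $\chi\in C_0^\infty(U)$ equal to $1$ near $\gamma$, and
put
\[
T=[\hat\cH_0,\chi F],\qquad R=(\hat\cH_0+s^2+c^2)^{1/2}.
\]
Near $\gamma$ we have $T=[F,V]$. This operator has order $m-1$, and its
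principal symbol is a nonzero multiple of $\{V,F_m\}$. By (\ref{spec}) the
eigenvalues of $R$ differ by even integers. Hence, with $\Pi_k$ the spectral
projectors of $\hat\cH_0$,
\[
\int_0^\pi e^{itR}\,T\,e^{-itR}dt=\pi\sum_k\Pi_kT\Pi_k=0 .
\]
Write $T$ as the sum of an operator of order $m-1$ and a differential operator
vanishing near $\gamma$, and apply Egorov's theorem. The second summand gives a
microlocally smoothing contribution along the lift of $\gamma$. The first gives
an operator whose principal symbol there is a nonzero multiple of the required
average.
\eop

\subsection*{Counting the constants}

Independent constants may have dependent leading parts. The next lemma deals
with this. It plays the role of Ziglin's lemma \cite{ziglin}, and applies to
operators too.

\begin{lemma}
If the leading parts of all constants of motion contain exactly $k$ functionally
independent functions, then $\cN(V)=k$.
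\end{lemma}

\noindent{\bf Proof.}
Clearly $\cN\ge k$. The leading parts span a graded algebra $\cal A$ of
transcendence degree $k$. Let $d_m$ be the dimension of its part of degree
$\le m$. This is also the dimension of the space of constants of order $\le m$.

The isometry group is transitive on the unit cotangent bundle, so the Killing
vectors contain $2n-1$ independent functions. Choose $2n-1-k$ of them that are
algebraically independent over $\cal A$. Multiplying their monomials of degree
$\le m$ by a basis of ${\cal A}_{\le m}$, we get $d_m\binom{m+2n-1-k}{m}$
linearly independent Killing tensors of rank $\le2m$. This number is
$O(m^{2n-1})$, so $d_m=O(m^k)$. On the other hand, $k+1$ independent constants
would give $d_m\ge{\rm const}\cdot m^{k+1}$.
\eop

\section{Coulomb systems}

Let $\gamma_0$ be a geodesic through $o$. It meets $C$ at a single point $o'$.
We say that $V$ is of {\sl Coulomb type} if, in a connected neighborhood
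$\cal T$ of some such geodesic, $V=V_0+V_1$ with the following properties.
\begin{enumerate}
\item[(i)] $V_0$ is real analytic on ${\cal T}\setminus(\{o\}\cup C)$. Near $o$,
\begin{equation}
V_0=\frac{u}{\sin r}+u_0,\qquad u,u_0\ \mbox{analytic at }o,\quad u(o)\ne0 .
\label{coul}
\end{equation}
\item[(ii)] Near $o'$, $V_0$ is a finite sum $\sum_jf_j\,\varphi_j(r)$. The
$f_j$ are analytic at $o'$. The $\varphi_j$ are analytic on an interval
$(\pi/2-\epsilon,\pi/2)$, with no restriction as $r\to\pi/2$.
\item[(iii)] $V_1$ is a rational function on $M$, possibly zero, whose
denominator vanishes on a real set $S$ of codimension at least two.
\end{enumerate}
The constants of motion need only be defined over the connected set
$U={\cal T}\setminus(\{o\}\cup C\cup S)$.

No symmetry is assumed. Since $r/\sin r$ is analytic at $o$, one may equally
write $u/r$ in (\ref{coul}). The class contains $\cot r$, $\cot2r$, $1/\sin r$
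and $1/r$, with arbitrary analytic corrections. On $\CP^N$ and $\HP^N$,
condition (iii) allows any finite sum of terms
$g_j/|\langle e_j,\cdot\,\rangle|^2$ in normalized homogeneous coordinates.
These include the Rosochatius and Calogero terms.

We now prove Theorem 1.

\subsection*{Geodesics passing near the center}

Let $v_0=\dot\gamma_0(0)$. For $\sigma=(y,v)$, where $y,v\in T_oM$,
$\langle v,v\rangle=1$ and $\langle y,v\rangle=0$, let $\gamma_\sigma$ be the
geodesic that starts at $\exp y$ with velocity the radial parallel transport of
$v$. This parametrizes $\Gamma$ analytically near $(0,v_0)$. Indeed, a variation
$(\delta y,\delta v)$ gives the normal Jacobi field with these initial data.

For $y\perp v$ consider the polynomial
\[
\kappa(y,v)=\tfrac13\big[{\rm Riem}(y,v,v,y)
-\langle y,y\rangle\langle v,v\rangle\big].
\]
For real unit $v$ it is the scalar square of the projection of $y$ on $\ell(v)$.
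By symmetry, for real $y$ it is also $|y|^2$ times the square of the projection
of $v$ on $\ell(y)$. At $t=0$ we have $r=|y|$ and $\dot x=0$, and (\ref{metric})
gives $Q^2=\sin^2|y|\cos^2|y|\,\kappa/|y|^2$. So (\ref{xt}) holds along
$\gamma_\sigma$ with
\begin{equation}
a=\sin^2|y|,\qquad b=1-\frac{\sin^2|y|}{|y|^2}\,\kappa(y,v).
\label{ab}
\end{equation}

Now let $\sigma$ range over a small connected complex neighborhood $\cU$ of
$(0,v_0)$, with the scalar product extended bilinearly. The functions
(\ref{ab}), the geodesics $\gamma_\sigma$, the symplectic form of $\Gamma$ and
all Killing tensors extend holomorphically to $\cU$. The identity
$x(\gamma_\sigma(t))=a\cos^2t+b\sin^2t$ remains valid there.

Since $N\ge2$, there is a line $\ell'$ orthogonal to $\ell(v_0)$. Since $d\ge2$,
we can choose orthonormal vectors
\[
v_0,\ e\in\ell(v_0),\qquad v_1,\ f\in\ell' .
\]
For small $\lambda>0$ consider the segment
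\begin{equation}
\sigma_\mu=\big(\lambda(e+i\mu f),\,v_0\big),\qquad 0\le\mu\le1 .
\label{seg}
\end{equation}
On it $|y|^2=\lambda^2(1-\mu^2)$ and $\kappa=\lambda^2$. Thus $a,b$ are real,
with $0\le a<b<1$. The point $\sigma_0$ is a real geodesic avoiding $o$ and $C$.
The point $\sigma_1$ lies on the complex hypersurface
\[
Z=\{a=0\},
\]
and $da\ne0$ there, because $\partial a/\partial\mu\ne0$.

\subsection*{The logarithmic term}

Let $W_0$ and $W_1$ be the averages of $V_0$ and $V_1$.

\begin{lemma}
One has
\begin{equation}
\pi W_0=-A\log a+B,
\label{log}
\end{equation}
where $A$ is holomorphic on $\cU$, and $B$ is holomorphic on a connected
neighborhood $\cal D$ of the segment (\ref{seg}). Moreover,
\begin{equation}
A\big|_Z=\frac{u(\exp y)}{\sqrt{1-\kappa(y,v)}} .
\label{AZ}
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Split the period into a short interval around $t=0$, a short interval around
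$t=\pi/2$, and the rest, and shrink $\cU$ accordingly. By (i), the rest
contributes a holomorphic function on $\cU$. So does the term $u_0$ on the first
interval.

On the second interval the factors $f_j(\gamma_\sigma(t))$ are holomorphic.
Regard $\varphi_j$ as a function of $x$. For $\sigma$ on the segment, $x(t)$ is
real and $x(t)\le b<1$, so it stays in a compact part of the interval where
$\varphi_j$ is analytic. This contribution is therefore holomorphic near the
segment.

In the remaining term put $\eta=\sin t$ and $z=a/(b-a)$. It becomes
\[
\int_{-\tau}^{\tau}\frac{h(\eta,\sigma)\,d\eta}{\sqrt{\eta^2+z}},\qquad
h=\frac{u(\gamma_\sigma(t))}{\sqrt{b-a}\,\cos t}=\sum_kh_k(\sigma)\eta^k .
\]
We may assume that on $\cU$ one has $|z|\le\tau^2/2$, and that $h$ is
holomorphic and bounded for $|\eta|\le2\tau$. Then $h_k=O((2\tau)^{-k})$. Odd
powers of $\eta$ do not contribute. The integrals
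$I_k=\int_{-\tau}^\tau\eta^{2k}(\eta^2+z)^{-1/2}d\eta$ satisfy
\[
I_0=-\log z+2\log\big(\tau+\sqrt{\tau^2+z}\big),\qquad
I_k=\frac{\tau^{2k-1}\sqrt{\tau^2+z}}{k}-\frac{2k-1}{2k}\,zI_{k-1}.
\]
By induction $I_k=-c_k(-z)^k\log z+R_k(z)$, where $0<c_k\le c_0=1$, and $R_k$ is
holomorphic and uniformly $O(\tau^{2k})$. The resulting series converge
uniformly and give (\ref{log}), with $A=\sum_kc_k(-z)^kh_{2k}$. On $Z$ only
$h_0$ survives, and $b=1-\kappa$ there. This gives (\ref{AZ}).
\eop

The key observation is that {\it no choice of $u$ makes $A$ constant on $Z$}.
Keep $y=\lambda(e+if)$ fixed and put
\[
v(\theta)=v_0\cos\theta+v_1\sin\theta .
\]
For small $\theta$ this is a curve in $Z$ through $\sigma_1$. Along it the
numerator of (\ref{AZ}) is constant, and it is nonzero for small $\lambda$. But
$\kappa(y,v(\theta))$ is a trigonometric polynomial equal to $\lambda^2$ at
$\theta=0$ and to $-\lambda^2$ at $\theta=\pi/2$. So it is not constant near
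$\theta=0$. Hence
\begin{equation}
A\ne0,\quad dA\wedge da\ne0
\qquad\mbox{at generic points of $Z$ near $\sigma_1$}.
\label{gen}
\end{equation}
This is the step that has no counterpart on the sphere, where $\kappa=0$.

\subsection*{Monodromy}

Since $S$ has codimension at least two, generic real geodesics near $\sigma_0$
lie in $U$. Fix a small connected open set of them. On this set $W_1$ is a sum
of residues of a rational function of $e^{2it}$, whose coefficients are
holomorphic in $\sigma$. So $W_1$ is algebraic over the meromorphic functions on
$\cU$. It continues along all paths avoiding some complex hypersurface $Z'$.
Near a generic point of $Z$, each of its branches is a convergent Laurent series
in $a^{1/k}$ for some $k$.

The set ${\cal D}\setminus(Z\cup Z')$ is connected. Continue $W=W_0+W_1$ in it
to the vicinity of a generic point (\ref{gen}). There
\begin{equation}
\pi W=-A\log a+\tilde B,
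\label{logfull}
\end{equation}
with $\tilde B$ a Laurent series in $a^{1/k}$.

Let $F$ be any constant of motion. The identity $\{W,F_m\}=0$ of Lemma 1
persists under continuation. Going $k$ times around $Z$ changes $\pi W$ by
$-2\pi ikA$. Therefore
\begin{equation}
\{W,F_m\}=0\qquad{\rm and}\qquad\{A,F_m\}=0,
\label{both}
\end{equation}
and the second identity holds on all of $\cU$.

These two conditions are independent. By (\ref{gen}) we can take $a$ and $A$ as
two of the local coordinates. The $a$-derivative of a Laurent series in
$a^{1/k}$ has no term $1/a$. So the coefficient of $1/a$ in
$\pi\,\partial W/\partial a$ is $-A\ne0$, and $dA\wedge dW$ does not vanish
identically. Continuing back, we see that it does not vanish identically on our
open set of real geodesics either.

Thus, on an open subset of $\Gamma$, the differentials of all leading parts
annihilate two independent vector fields. They span a space of dimension at most
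$2n-4$. Restoring the variable $|p|$, we get at most $2n-3$ independent leading
parts on $T^*M$. By Lemma 2, $\cN(V)\le2n-3$, which proves Theorem 1.
\eop

By (\ref{lower}), the bound is attained, for example by $V=-\gamma\cot r$.

\section{Central potentials}

We now prove Theorem 2. Let $V=\Phi(x)$ be nonconstant and analytic for $0<x<1$,
and let $U=M\setminus(\{o\}\cup C)$. By (\ref{xt}),
\begin{equation}
W=\frac1\pi\int_0^\pi\Phi(a\cos^2t+b\sin^2t)\,dt .
\end{equation}
This function is analytic and symmetric in $a,b$. So it is analytic in $ab=L^2$
and $a+b=1+L^2-Q^2$, and hence on the triangle $L,Q>0$, $L+Q\le1$. The geodesics
in $U$ realize the part $Q\le L$ of this triangle. On the edge $L+Q=1$ we have
$a=b=L$, so
\begin{equation}
W(L,1-L)=\Phi(L).
\label{edge}
\end{equation}
In particular $W$ is not constant, and Lemmas 1 and 2 give $\cN(V)\le2n-2$. In
view of (\ref{lower}), it remains to find when equality holds.

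\subsection*{The resonance condition}

The average of $\frac{d}{dt}\big(\Phi'(x)\sin t\cos t\big)$ vanishes. This gives
the Euler--Poisson--Darboux equation $2(a-b)W_{ab}=W_a-W_b$. In the variables
$L,Q$ it reads
\begin{equation}
W_{LL}+\frac2LW_L+W_{QQ}+\frac2QW_Q=\frac{1-L^2-Q^2}{LQ}\,W_{LQ}.
\label{pde}
\end{equation}

Suppose that $\cN(V)=2n-2$. The functions commuting with $|p|$, $L$ and $Q$
contain at most $2n-3$ independent ones. So, by Lemma 2, {\it there is a constant
$F$ whose leading part is not invariant under the torus generated by $L$ and
$Q$}. Then $F_m$ has a nonzero Fourier component of weight $(j_1,j_2)\ne(0,0)$.
Taking this component in
\[
0=\{W,F_m\}=W_L\{L,F_m\}+W_Q\{Q,F_m\},
\]
we get $j_1W_L+j_2W_Q=0$ on an open set, and hence on the whole triangle. Thus
$W=\phi(\zeta)$, where $\zeta=kL+lQ$ and $(k,l)=(j_2,-j_1)$. Equation
(\ref{pde}) becomes
\begin{equation}
kl\,\phi''=(lL+kQ)\,(\zeta\phi''+2\phi').
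\label{ode}
\end{equation}
There are three cases.
\begin{itemize}
\item If $k^2\ne l^2$, the variables $\zeta$ and $lL+kQ$ are independent. So
$\zeta\phi''+2\phi'=0$ and $kl\phi''=0$. Hence $W=\alpha/Q$ or $W=\alpha/L$, up
to an additive constant. By (\ref{edge}), $V$ is one of the potentials
(\ref{two}).
\item If $k=l$, then $\Phi$ is constant by (\ref{edge}), contrary to our
assumption.
\item If $k=-l$, rescale so that $\zeta=L-Q$. Then
$(1-\zeta^2)\phi''=2\zeta\phi'$, so $\phi$ is a multiple of
$\log\frac{1+\zeta}{1-\zeta}$ plus a constant. By (\ref{edge}),
\begin{equation}
V=g\log\tan r+{\rm const},\qquad g\ne0 .
\label{logtan}
\end{equation}
\end{itemize}

\subsection*{Exclusion of the logarithm}

The potential (\ref{logtan}) passes the averaging test, so it needs a separate
argument. Its derivative is meromorphic in $r$, whereas $V\to V+2\pi ig$ after a
circuit around $r=0$. From here on, the replacement (\ref{mag}) is understood in
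the presence of a magnetic field.

In the classical case, take a nonzero Fourier component of the whole constant
$F$, of weight $(j_1,j_2)\ne(0,0)$. Evaluate it at a point $\xi$ where it does
not vanish identically in $r,p_r$ and where $LQ\ne0$. We get a nonzero
polynomial $f(r,p)$ in $p=p_r$ satisfying
\begin{equation}
2p\,\partial_rf-V_{\rm eff}'\,\partial_pf+i\omega f=0,
\label{ladder}
\end{equation}
\[
V_{\rm eff}=\frac{L^2}{\sin^2r}+\frac{Q^2}{\cos^2r}+V,\qquad
\omega=\frac{2j_1L}{\sin^2r}+\frac{2j_2Q}{\cos^2r}\not\equiv0 .
\]
The leading coefficient of any polynomial solution is constant. The other
coefficients follow by successive integration, so they continue analytically
around $r=0$.

Replace $f$ by the monic solution of least degree. It is unique, since the
difference of two such solutions has lower degree. Equation (\ref{ladder}) is
single-valued, so this $f$ is single-valued too. The product $f(r,p)f(r,-p)$ is
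even in $p$ and commutes with $p^2+V_{\rm eff}$. Subtracting powers of
$p^2+V_{\rm eff}$ one at a time, we find
\[
f(r,p)f(r,-p)=P(p^2+V_{\rm eff}),
\]
where $P$ is a polynomial with constant coefficients and $\deg P=\deg f$. The
left side is single-valued, so $P(E+2\pi ig)=P(E)$, and $P$ is constant. Then
$f=1$ and $\omega=0$, a contradiction.

In the quantum case, $F$ fails to commute with $\hat L^2$ or with $\hat Q^2$. So
it has a nonzero matrix element between two joint eigenfunctions with different
pairs of eigenvalues. This matrix element is an ordinary differential operator
$D$ in $r$. By (\ref{qH0}) it satisfies
\[
H_2D=DH_1,\qquad
H_i=-\partial_r^2+\frac{\alpha_i}{\sin^2r}+\frac{\beta_i}{\cos^2r}+V,\qquad
H_1\ne H_2 .
\]
Only derivatives of $V$ enter the equations for the coefficients of $D$. As
before, the monic solution $D$ of least order is single-valued. If $D^t$ is its
formal transpose, then $D^tD$ is formally symmetric and commutes with $H_1$. Any
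such operator has even order and a constant leading coefficient. By the same
subtraction argument, $D^tD=P(H_1)$ with $\deg P={\rm ord}\,D$. The monodromy
again makes $P$ constant. Then $D=1$ and $H_1=H_2$, a contradiction.

Hence only the potentials (\ref{two}) can have $\cN=2n-2$. We now show that they
do.

\subsection*{Classical hidden symmetries}

Up to an additive constant, both Hamiltonians have the form
\begin{equation}
\cH=p_\rho^2+\frac{J^2}{\sin^2\rho}+\frac{\Lambda}{\cos^2\rho},
\end{equation}
where
\[
(\rho,J,\Lambda)=
\left\{\begin{array}{ll}
(r,\ L,\ Q^2+\alpha)&\mbox{for }V=\alpha\tan^2r,\\[1mm]
(\pi/2-r,\ Q,\ L^2+\alpha)&\mbox{for }V=\alpha\cot^2r .
\end{array}\right.
\]
Let a prime denote the derivative along the flow of $J^2/2$. We need a function
$Y(w,\xi)$ on $T^*S^{n-1}$, polynomial in $\xi$, such that
\begin{equation}
\{\Lambda,Y\}=0,\qquad Y'''=-4J^2Y',\qquad Y'\not\equiv0 .
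\label{Y}
\end{equation}
The second condition says that $Y$ has only the harmonics $0,\pm2$ under the
flow of $J$.

For the oscillator, let $Y$ be the square of the projection of $w$ on a fixed
line. This is a nonconstant quadratic form which is constant on the Hopf fibres,
so (\ref{Y}) holds.

For the second system take a rotation generator $Y=\langle\Omega w,\xi\rangle$,
$\Omega\in so(n)$. It commutes with $L^2$. We can choose it so that
$Y'\not\equiv0$, because $Q^2$ is not $SO(n)$-invariant. To check the remaining
condition, note that a tangent vector to the base at $\ell$ is a linear map
$\ell\to\ell^\perp$. So the horizontal lifts of the frame in (\ref{LQ}) have the
form $\psi_iw$, with $\psi_i$ linear. Splitting $\Omega w$ into its vertical and
horizontal parts, we get
\begin{equation}
Y=Y_{\rm fib}+\sum_i\langle\Omega w,\psi_iw\rangle\,\pi_i .
\label{split}
\end{equation}
Here $Y_{\rm fib}$ generates a rotation of each fibre. Both $Y_{\rm fib}$ and
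$\pi_i$ commute with $Q^2$, and the coefficients of $\pi_i$ are quadratic forms
on the fibre. So only the harmonics $0,\pm2$ occur.

Modelling on the constants of Higgs \cite{higgs}, we put
\begin{equation}
I=Yp_\rho^2+Y'p_\rho\cot\rho+\Big(\frac{Y''}2+J^2Y\Big)\cot^2\rho
+\Lambda Y\tan^2\rho .
\label{I}
\end{equation}
Along the flow of $\cH/2$ the quantities $J,\Lambda$ are constant, and
\[
\dot\rho=p_\rho,\qquad
\dot p_\rho=\frac{J^2\cos\rho}{\sin^3\rho}-\frac{\Lambda\sin\rho}{\cos^3\rho},
\qquad \dot Y=\frac{Y'}{\sin^2\rho},
\]
with the same rule for $Y'$ and $Y''$. In $\dot I$ the terms containing $p_\rho$
or $\Lambda$ cancel, leaving
\[
\dot I=\frac{\cos^2\rho}{2\sin^4\rho}\,\big(Y'''+4J^2Y'\big)=0 .
\]
The leading part of $I$ contains $Yp_\rho^2$, so it does not commute with both
$L$ and $Q$. The leading parts of $\cH$ and $\cJ$ do commute with both. Hence $I$
is independent of them, and $\cN=2n-2$.

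For the oscillator $I$ is quadratic, in agreement with \cite{cpn,bkny}. For
$V=\alpha\cot^2r$ it is cubic. In inhomogeneous coordinates on $\CP^N$ this
potential is $\alpha/(z\bar z)$. One can then take
$Y={\rm Re}\,(\bar z^1p_2-\bar z^2p_1)$, with $p_a$ canonically conjugate to
$z^a$.

\subsection*{Quantum hidden symmetries}

Here we follow the recurrence method of \cite{kkm}. Put
$j^2=\hat L^2+(n/2-1)^2$ for the oscillator, and $j^2=\hat Q^2+(d/2-1)^2$ for
the second system. By (\ref{qH0}) the Hamiltonian is, up to a constant,
\[
H(j)=-\partial_\rho^2+\frac{j^2-1/4}{\sin^2\rho}+\frac{\hat\Lambda}{\cos^2\rho}.
\]
Now $Y$ is a multiplication operator or a vector field, and $\hat\Lambda$
commutes with $j^2$ and $Y$. Multiplication by a quadratic form changes the
degree of a spherical harmonic by $0$ or $\pm2$. Together with (\ref{split}),
this shows that $Y$ changes $j$ by $0$ or $\pm2$.

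Work on an eigenspace $\hat\Lambda=q^2-1/4$, where $q$ may be complex. The
Darboux operator $\partial_\rho-(j+\frac12)\cot\rho+(q+\frac12)\tan\rho$
intertwines the parameters $(j,q)$ with $(j+1,q+1)$. Following it by the Darboux
operator for $(j+1,-q-1)$, and writing $j=\nu-1$, we get
\[
H(\nu+1)D_\nu=D_\nu H(\nu-1),
\]
\[
D_\nu=\partial_\rho^2-2\nu\cot\rho\;\partial_\rho+\frac{\nu-1/2}{\sin^2\rho}
+\Big(\nu^2-\frac14\Big)\cot^2\rho-\hat\Lambda\tan^2\rho .
\]
Let $\nu$ now act on angular operators by $\nu Y=\frac14[j^2,Y]$, and define
\begin{equation}
\hat I=-D_\nu Y+\cot^2\rho\,\Big(\frac{j^2Y+Yj^2}2-(\nu^2+1)Y\Big).
\label{qI}
\end{equation}
This is a differential operator, because $D_\nu$ is polynomial in $\nu$ and
$\hat\Lambda$.

On a block of $Y$ that changes $j$ by $\pm2$, the initial and final values of
$j^2$ are $(\nu-1)^2$ and $(\nu+1)^2$. The second term of (\ref{qI}) vanishes
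there, and the first intertwines the two radial Hamiltonians. On a diagonal
block $\nu=0$, and the radial factor is
\[
-D_0+(j^2-1)\cot^2\rho=H(j)+{\rm const}.
\]
So $\hat I$ commutes with the Hamiltonian. Its order is two or three,
respectively, and its principal symbol contains $Yp_\rho^2$. Independence
follows as in the classical case. This completes the proof of Theorem 2.
\eop

\noindent{\bf Remark.} Theorem 2 also excludes hidden symmetries for the other
natural candidate for a Coulomb potential, the Green function of the Laplacian,
which behaves as $r^{2-n}$. It likewise excludes them for the singular
oscillator $\alpha\tan^2r+\beta\cot^2r$ with $\alpha\beta\ne0$.

\section*{Conclusion}

The Coulomb conjecture of \cite{lect} has a negative answer. On complex,
quaternionic and octonionic projective spaces, no potential of Coulomb type has
more constants of motion than a generic central potential. This remains so after
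adding Rosochatius or Calogero terms, switching on a constant magnetic field, or
passing to quantum mechanics. As in Bertrand's theorem, there are exactly two
families of central potentials with hidden symmetries. Here, however, the
partner of the oscillator is $\cot^2r$, and its hidden symmetry comes from the
Hopf fibres.

Two cases are not covered by our proofs. One is a particle with isospin in the
instanton field on $\HP^N$, where the leading parts depend on the isospin. The
other is that of the noncompact dual spaces, which have no closed geodesics to
average over.

\end{document}
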